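\documentclass[twocolumn,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Ground state and molecular tilt in a short range model of hcp solid C$_{70}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the static ground state of a solid of slightly elongated molecules
with the symmetry of C$_{70}$, bound by a short range, curvature dependent
attraction. No unit cell, stacking or relation between orientations is assumed.
For aspect ratio $e^{\eps}$ and a narrow potential well we prove that, to order
$\eps^2$, the minimum over all positions and orientations is attained by a close
packed crystal with parallel C$_5$-axes. The orientation then follows from a
one-molecule problem, which we solve for surface harmonics of rank up to five.
In the hcp stacking the tilt of the C$_5$-axis is either zero or at least
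$49.1^\circ$. The $18^\circ$ tilt obtained by Ghosh et al.\ from a seven-molecule
calculation [Phys.\ Rev.\ B {\bf 57}, R13969 (1998)] is thus excluded in this
model. For any potential, it is incompatible with an ordered structure in their
cell and space group. The ground state results are asymptotic and do not involve
the evaluation of an atom-atom potential.
\end{abstract}
\maketitle

When the rotations freeze in solid C$_{60}$, the molecular centres remain on an
fcc lattice. The problem is one of orientations alone, and Lu et al.\cite{LU}
accounted for the observed order with Lennard-Jones and bond charge interactions.
Solid C$_{70}$ is harder, because its molecules strain the lattice as they order.
Verheijen et al.\cite{VER} found that hcp crystals elongate on cooling and placed
the long (C$_5$) axes along the stacking direction. Later, van Smaalen et
al.\cite{SMA} refined the low temperature structure in {\sl Pbnm}. Sprik et
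al.\cite{SPR} followed the ordering of fcc crystals by molecular dynamics, Oh and
Lee\cite{OH} compared the energies of several candidate lattices, and Landau
theories were constructed by Sachidanandam and Harris\cite{SH} and by Callebaut
and Michel.\cite{CM} Ghosh, Sastry and Radhakrishnan\cite{GSR} minimised the
energy of seven molecules over three angles in a fixed monoclinic cell. They
obtained a tilt $\theta=18^\circ$ of the C$_5$-axis from the stacking direction,
with further minima at $54^\circ$ and $88^\circ$. None of these calculations
bounds the energy of structures outside the family searched.

The closest analytical work is that of Schiller et al.\cite{SCH} on spheroids with
short range attraction. They found that neighbours prefer to be parallel, and that
close packings of parallel spheroids have an energy independent of the direction
of the common axis. Pini et al.\cite{PIN} proved a similar degeneracy for Gaussian
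particles which are parallel by assumption. A preference of pairs, however, does
not decide the structure of a crystal. The laminated packing of Donev et
al.\cite{DON} has crossed axes, retains twelve contacts per particle, and is denser
than any close packing of parallel spheroids. The rigorous crystallisation theorem
of Flatley and Theil\cite{FT} concerns particles without orientation.

In this paper, we minimise over all configurations of the solid, in the limit of
small elongation and short range. The main step is an inequality, valid for every
stacking, which shows that lattice relaxation never repays the cost of misaligning
the axes. We then find how the corrugation of the molecule lifts the degeneracy of
Schiller et al., and obtain the possible tilts in closed form. To our knowledge
both results are new.

We take the mean molecular diameter as the unit of length. By a close packing we
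mean any stacking of hexagonal layers of touching balls of unit diameter. The
twelve unit vectors $e$ from a site to its neighbours form either the fcc cage or
the hcp cage. In both cases
\begin{equation}
\sum_e ee^{T}=4\cdot{\bf 1}. \label{design}
\end{equation}
We use two published facts. At most twelve non-overlapping equal balls can touch
another of the same size.\cite{SW} A non-empty packing of equal balls in which
each touches twelve others is a close packing (Hales\cite{HAL}).

Molecule $i$ has centre $x_i$, orientation $R_i\in SO(3)$ and C$_5$-axis $n_i$,
and we put $Q_i=n_in_i^T-{\bf 1}/3$. It is a convex body with support function
\begin{equation}
h_i(\nu)=\tfrac12\left[(\nu\cdot e^{2\eps Q_i}\nu)^{1/2}
+\eps^2\chi(R_i^{-1}\nu)\right].
\end{equation}
The first term is a spheroid of aspect ratio $e^\eps$. The corrugation $\chi$ is
any fixed smooth function on the unit sphere with D$_{5h}$ symmetry. The gap
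between two molecules is
\[
s_{ij}=\max_{|\nu|=1}\left[\nu\cdot(x_j-x_i)-h_i(\nu)-h_j(-\nu)\right],
\]
and the maximising $\nu$ is the contact normal. The potential well of fullerenes is
narrow compared with their diameter,\cite{GIR} and we therefore use the Derjaguin
form\cite{DER,SCH} of the energy,
\begin{gather}
E=\sum_{i<j}D_{ij}\,f(s_{ij}),\label{pot}\\
D_{ij}=\frac{1+\tfrac12\eps^2[\gamma(R_i^{-1}\nu)+\gamma(-R_j^{-1}\nu)]}
{\sqrt{\det[(K_i+K_j)/4]}}.\nonumber
\end{gather}
Here $K_i,K_j$ are the curvature tensors at the contact points. The smooth
D$_{5h}$ function $\gamma$ lets the adhesion vary over the surface. The well $f$ is
any function with $f(0)=-1$, $f=0$ for $s\ge\eta$, $f=\infty$ for $s<-\eta$, and
$f(s)\ge-1+s^2/\eta^2$ for $|s|\le\eta$. Sticky hard molecules are included. Two
molecules are {\it bonded} if $s_{ij}<\eta$.

With $\nabla^2$ the Laplacian on the sphere, define
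\begin{equation}
w=\tfrac12(\nabla^2+2)\chi+\gamma,\quad
U(R)=-\tfrac12\sum_{e}w(R^{-1}e). \label{U}
\end{equation}
We write $U_h$ or $U_c$ according as the sum runs over the hcp or the fcc cage.

\medskip
{\bf Theorem 1.} {\it (a) For either cage and any $R$ there is a periodic crystal
with that cage and parallel C$_5$-axes, whose energy per molecule is
$-6-\frac83\eps^2+\eps^2U(R)+O(\eps^3)$.

(b) There is $c>0$ such that for every $\delta>0$ there are $\kappa,\eps_0>0$ with
the following property. Let $0<\eps,\eta<\eps_0$. In any finite energy
configuration of $N$ molecules one can choose a set of regular molecules, each
with twelve bonds lying within $\delta$ of a rotated fcc or hcp cage, such that
\begin{align}
E\ge{}&-N\left(6+\tfrac83\eps^2+\delta\eps^2\right)+\kappa N'\nonumber\\
&+\eps^2\sum_{i\ \rm regular}\Big[U_i+c\sum_j|n_i\times n_j|^2\Big].\label{main}
\end{align}
Here $N'$ counts the other molecules, $U_i$ is the energy (\ref{U}) of molecule $i$
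in its own cage, and $j$ runs over the molecules bonded to $i$.}
\medskip

Let $U_*$ be the minimum of $U$ over both cages and all $R$. By the theorem, the
ground state energy per molecule for $N\to\infty$ is
\begin{equation}
-6-\tfrac83\eps^2+\eps^2U_*+o(\eps^2)\qquad(\eps,\eta\to0).\label{gs}
\end{equation}
Subtracting (\ref{gs}) from (\ref{main}) leaves, up to $O(\delta\eps^2)$ per
molecule, only non-negative terms. Hence, in any configurations with the energy
(\ref{gs}), all but a vanishing fraction of the molecules are regular, are
asymptotically parallel to their neighbours, and have $U_i\to U_*$. The same holds
with $U_*=\min U_h$ for hcp samples, i.e., among configurations in which the
fraction of molecules with an fcc cage tends to zero.

To prove the theorem we first expand the energy of one bond. For a traceless
symmetric $Q$ and a unit vector $e$, let $q=e\cdot Qe$ and $p=Qe-qe$. Let $d$ be the
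traceless part of the $2\times2$ block of $Q$ normal to $e$, with $|d|^2=\tr d^2$,
and put
\begin{equation}
B_e(Q)=q^2+|p|^2+\tfrac14|d|^2 .
\end{equation}
A bar denotes the mean over the two ends of a bond, and $\Delta$ the value at $j$
minus that at $i$.

Taking $e=\nu$, we have $2h=1+\eps q+\eps^2(\chi+\chi_0)+O(\eps^3)$ with
$\chi_0=|p|^2+q^2/2$. The matrix $K^{-1}$ is the spherical Hessian of $h$ plus
$h{\bf 1}$. Thus $2K^{-1}={\bf 1}+X$, where
\[
X=2\eps(d-q{\bf 1})+\eps^2Y+O(\eps^3)
\]
and $\tr Y=(\nabla^2+2)(\chi+\chi_0)$. To second order, the curvature factor in
$D$ is
\[
1+\tfrac12\tr\bar X+\tfrac18(\tr\bar X)^2-\tfrac14\tr\bar X^2
-\tfrac18\tr(\Delta X)^2 .
\]
Therefore, up to $O(\eps^3)$,
\begin{equation}
D=1-2\eps\bar q+\eps^2\Big[\bar W-4\overline{|p|^2}
-(\Delta q)^2-\tfrac14|\Delta d|^2\Big],\label{Dnu}
\end{equation}
where $W=\frac12\tr Y+\gamma-|d|^2+4|p|^2$. With $\tau=(n\cdot\nu)^2$ we have
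$q=\tau-\frac13$, $|p|^2=\tau(1-\tau)$, $|d|^2=\frac12(1-\tau)^2$,
$\nabla^2\tau=2-6\tau$ and $\nabla^2\tau^2=12\tau-20\tau^2$. These give
\begin{equation}
W=w+\tfrac49+\tfrac23q.\label{W}
\end{equation}

The gradient of the support function is the contact point, so
$x_j-x_i=(1+\eps\bar q+s)\nu+2\eps\bar p+O(\eps^2)$. If $\hat e$ is the direction
of $x_j-x_i$, then
\begin{align}
|x_j-x_i|&=1+\eps\bar q+s+O(\eps^2),\label{len}\\
\nu&=\hat e-2\eps\bar p+O(\eps^2+\eps|s|).\nonumber
\end{align}
Replacing $\nu$ by $\hat e$ in (\ref{Dnu}) adds $8\eps^2|\bar p|^2$. Using
$4\overline{|p|^2}=4|\bar p|^2+|\Delta p|^2$, we obtain
\[
-D=-1+2\eps\bar q+\eps^2\big[B(\Delta Q)-4|\bar p|^2-\bar W\big]
\]
with an error $O(\eps^3+\eps^2|s|)$, where everything is now evaluated at $\hat e$.
We share this between the two ends of the bond by defining
\begin{equation}
E_i=\sum_j\Big\{-\tfrac12+\eps q_i+\eps^2\big[\tfrac12B(\Delta Q)
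-2p_i\cdot\bar p-\tfrac12W_i\big]\Big\}.\label{Ei}
\end{equation}
Since $D\ge\frac12$ for small $\eps$,
\begin{equation}
E\ge\sum_iE_i+\sum_{\rm bonds}\Big[\frac{s^2}{2\eta^2}
-C\eps^2(\eps+\eta)\Big].\label{split}
\end{equation}
Here and below $C$ denotes constants depending at most on $\chi$ and $\gamma$.

Suppose next that the molecules near $i$ are close to a close packing with bond
vectors $e=e_{ij}$, and write $x_j-x_i=e+\xi$. From now on $q$, $p$ and $B$ refer to
$e$. Define $\rho=\rho_{ij}\perp e$ and the scalar $m$ by
\begin{equation}
\xi=\eps(\bar Qe+\rho)+me.\label{xi}
\end{equation}
By (\ref{len}), $m=O(|s|+\eps^2+|\xi|^2)$. In (\ref{Ei}), the value of $q_i$ at
$\hat e$ is $q_i+2\eps p_i\cdot(\bar p+\rho)+O(|\xi|^2)$. Equation (\ref{design})
gives $\sum_jq_i=0$, so with (\ref{W}) we find
\begin{align}
E_i&=-6+\eps^2\big(-\tfrac83+U_i+G_i\big)
+O\Big(\eps^3+\eps\sum_j|\xi|^2\Big),\label{EG}\\
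G_i&=\sum_j\big[\tfrac12B(\Delta Q)+2\,Q_ie\cdot\rho\big].\nonumber
\end{align}
The first term of $G_i$ is the cost of mismatched curvatures. The second couples
orientations to displacements and can be negative. The following lemma shows that
the first always prevails.

\medskip
{\bf Lemma.} {\it Assign to each site of a close packing a traceless symmetric
$Q_i$ with $|Q_i|\le1$, and to each directed bond a vector $\rho_{ij}=-\rho_{ji}$
normal to it. Let $\mu_F$ be the length of $\sum(\bar Qe+\rho)$ taken around a
triangle $F$ of bonds. Let $\Lambda$ be the set of sites in a cube of side $L$, up
to changes within unit distance of its faces. Then
\begin{equation}
\sum_{i\in\Lambda}G_i\ge c\sum_{i\in\Lambda}\sum_j|\Delta Q|^2
-CL^2-C\sum_F\mu_F,\label{lem}
\end{equation}
where $F$ runs over the triangles meeting $\Lambda$, and $c>0$ and $C$ do not depend
on the stacking.}
\medskip

{\it Proof.} We eliminate $\rho$, and regroup what remains into a positive form on
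each tetrahedron of the packing.

Consider a triangle $(i,j,k)$ and put $e_j=e_{ij}$, $\rho_j=\rho_{ij}$ and
$\Delta_j=Q_j-Q_i$, and likewise for $k$. Assume $\mu_F=0$. The scalar product of
the closure condition with $e_k-e_j$ gives
\begin{align}
e_j\cdot\rho_k+e_k\cdot\rho_j
&=\tfrac12(e_k-e_j)\cdot(\Delta_ke_j-\Delta_je_k)\nonumber\\
&=\tfrac14\big[\ell_j(\Delta_j)+\ell_k(\Delta_k)\big].\label{tri}
\end{align}
Here $\ell_j(Q)$ is the value of $q$ along the side $ij$ minus its values along the
other two sides. A non-zero $\mu_F$ changes (\ref{tri}) by at most $\mu_F$. This
produces the last term of (\ref{lem}), and we omit it from now on.

Divide each cage into two halves, one for each slab between the layer of $i$ and
an adjacent layer. Give the six in-layer bonds the weight $\omega=\frac12$ in each
half, and the other bonds $\omega=1$. All half cages are congruent. Let $z$ be the
unit normal pointing into the slab. The three neighbours across the slab are
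\[
t_k=r_k/\sqrt3+\sqrt{2/3}\,z\qquad(k=0,1,2),
\]
where $r_k$ is the unit vector in the layer at azimuth $120^\circ k$ about $z$. The
in-layer neighbours are $\pm g_k$, with $g_k=z\times r_k=t_{k+1}-t_{k+2}$ and indices
modulo 3. In the frame $(r_k,g_k,z)$ write
\[
Q=\begin{pmatrix}a_k-\zeta&b_k&u_k/\sqrt2\\ b_k&-a_k-\zeta&v_k/\sqrt2\\
u_k/\sqrt2&v_k/\sqrt2&2\zeta\end{pmatrix}.
\]
We drop the index $0$, so that $a_{1,2}=(-a\mp\sqrt3b)/2$ and
$u_{1,2}=(-u\pm\sqrt3v)/2$.

The half cage contains fifteen triangles with a vertex at $i$. Give each a
coefficient $\sigma_F(Q)$ as follows:
\[
\begin{array}{ll}
\zeta+\frac23a_k-\frac5{12}u_k&\text{sides }t_{k+1},\,t_{k+2};\\[3pt]
\frac14(u_k-u_l)&\text{sides }t_k,\,t_k-t_l;\\[3pt]
-\frac{19}{48}\zeta+\frac13a_k-\frac1{12}u_k&\text{in layer, third side}\parallel g_k .
\end{array}
\]
We claim that
\begin{equation}
\sum_j\omega_j\,Qe_j\cdot\rho_j
=\sum_F\sigma_F(Q)\,(e_j\cdot\rho_k+e_k\cdot\rho_j).\label{work}
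\end{equation}
By the C$_{3v}$ symmetry it suffices to compare the coefficients of $\rho$ on the
bonds $t_0$ and $g_0$.

The bond $t_0$ forms triangles with $t_0-t_2$, $t_0-t_1$, $t_1$ and $t_2$. Along
$t'=\sqrt{2/3}\,r-z/\sqrt3$ and $g$, these vectors have the components
$(1/\sqrt2,\pm\frac12)$ and $(-1/\sqrt2,\pm\frac12)$. Their sum weighted with
$\sigma_F$ has the components
\[
\frac{2a+u-6\zeta}{3\sqrt2}=t'\cdot Qt_0,\qquad \frac{b+v}{\sqrt3}=g\cdot Qt_0 .
\]
The bond $g_0$ forms triangles with $t_1$, $t_1-t_0$ and $t_0-t_2$. Along $r$ and
$z$, these have the components $(-1/\sqrt{12},\sqrt{2/3})$ and $(\mp\sqrt3/2,0)$.
Their weighted sum has the components $(b/2,v/\sqrt8)$, which are those of
$\frac12Qg_0$. This proves (\ref{work}).

By (\ref{tri}) and (\ref{work}), the half cage contributes to $G_i$ the amount
\[
\tfrac12\sum_j\Big[\omega_jB(\Delta_j)
+\sum_{F\ni j}\sigma_F(Q_i)\,\ell_j(\Delta_j)\Big].
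\]
We now add the terms from the two ends of each bond. Unbarred components below are
those of $\Delta Q$.

For an interlayer bond along $t_0$, the four triangles at either end form two
pairs. The value of $\ell$ and the sum of the coefficients in each pair are
\[
\ell_\pm=\zeta+u\pm\frac{2b-v}{\sqrt3},\quad
\sigma_\pm=\zeta-\frac a3+\frac{7u}{12}\pm\frac{4b+v}{4\sqrt3}.
\]
The two ends are related by inversion, so the bond contributes
$J=B-\frac12(\sigma_+\ell_++\sigma_-\ell_-)$. Here
\begin{align*}
B={}&\frac{(3\zeta+a+2u)^2}{9}+\frac{(2a+u-6\zeta)^2}{18}+\frac{(b+v)^2}{3}\\
&+\frac{(3\zeta+5a-2u)^2}{72}+\frac{(2b-v)^2}{12},
\end{align*}
and hence
\begin{align}
72J={}&153\zeta^2+49a^2-2u^2+6\zeta a-78\zeta u\nonumber\\
&+52au+36bv+36v^2.\label{J}
\end{align}
This form is indefinite, so a bond by bond argument does not suffice.

For an in-layer bond from $i$ to $j=i+g_0$,
\[
B=(\zeta+a)^2+b^2+\tfrac12v^2+\tfrac18(a-3\zeta)^2+\tfrac14u^2 .
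\]
The two in-layer triangles have $\ell=\zeta-2a$, and at either end their
coefficients sum to $\sigma=-\frac{19}{24}\zeta-\frac13a+\frac1{12}u$. Together
with $B$ they give $I=\frac12(B-\sigma\ell)$, that is,
\begin{equation}
48I=70\zeta^2+11a^2+6u^2-2\zeta u+4au+24b^2+12v^2.\label{I}
\end{equation}
The inclined triangle has $\ell=-3\zeta-\frac23a+\frac23u$. Its coefficient is
$\sqrt3v_i/4$ at $i$ and $-\sqrt3v_j/4$ at $j$, where $v_i$ and $v_j$ are components
of $Q_i$ and $Q_j$. It contributes
\begin{equation}
-\frac{\sqrt3}{4}\,\bar v\Big(3\zeta+\frac23a\Big)
+\frac{u_jv_j-u_iv_i}{4\sqrt3}-\frac{u_iv_j-v_iu_j}{4\sqrt3}.\label{rest}
\end{equation}
The first term does not involve $r$, is unchanged on reversing the bond, and is odd
in $z$. It therefore cancels between the two slabs adjoining the layer, whatever
the stacking. The second term telescopes along each row of bonds. The third is
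$-z\cdot(V_i\times V_j)/(4\sqrt3)$, where $V=ur+vg$ is $\sqrt2$ times the in-layer
part of $Qz$.

Within a slab, an in-layer bond lies in one tetrahedron and an interlayer bond
lies in two. Take a tetrahedron with base vertices at $-t_k$ from its apex. Let
$T_k$ be the value of $Q$ at base vertex $k$ minus its value at the apex. The sum of
$V_i\times V_j$ around the base is unchanged by adding a constant to $V$. Hence,
apart from $O(L^2)$ bounded boundary terms, $\sum G_i$ is the sum over tetrahedra of
\begin{align*}
H=\sum_k\Big[&\tfrac12J_k(T_k)+I_k(T_{k+2}-T_{k+1})\\
&-\frac{z\cdot(V(T_{k+1})\times V(T_{k+2}))}{4\sqrt3}\Big],
\end{align*}
where $J_k$ and $I_k$ are (\ref{J}) and (\ref{I}) in frame $k$.

It remains to show that $H$ is positive definite. By the threefold symmetry, its
Hermitian extension separates into modes in which $T_k$ has the components
$\lambda^k(\zeta,a,{\rm i}b,u,{\rm i}v)$ in frame $k$, with $\lambda^3=1$. The matrix
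of each mode is real, so we may take real amplitudes.

For $\lambda=1$, the components of $T_2-T_1$ in frame $0$ are
$\sqrt3\,(0,-{\rm i}b,a,{\rm i}v,-u)$. The vector products contribute
$-18(u^2+v^2)$ to $48H$, and
\begin{align*}
48H={}&153\zeta^2+265a^2+88u^2+6\zeta a-78\zeta u+52au\\
&+99b^2+72v^2 .
\end{align*}
This form is strictly diagonally dominant.

For $\lambda=e^{2\pi{\rm i}/3}$, put $A=a+b$ and $M=u-v$. The components of
$T_2-T_1$ are $\frac{\sqrt3}2(-2{\rm i}\zeta,{\rm i}A,-A,{\rm i}M,M)$. The vector
products contribute $9M^2$, and
\begin{align*}
48H={}&783\zeta^2+49a^2+\tfrac{315}4A^2+\tfrac{95}2M^2+34v^2\\
&+6\zeta a-69\zeta M-78\zeta v+52aM+16av\\
&+9AM+36Av-4Mv .
\end{align*}
In the variables $(6\zeta,a,\frac32A,M,v)$ the diagonal entries are
$21.75,\,49,\,35,\,47.5,\,34$. The sums of the absolute off-diagonal entries in the
corresponding rows are $12.75,\,34.5,\,15,\,36.75,\,28.5$. This form is therefore
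positive definite too, and the third mode is its complex conjugate. Thus $H$ is at
least a positive multiple of $\sum_k|T_k|^2$, which controls $|\Delta Q|^2$ on all
six edges. This proves (\ref{lem}). $\square$
\medskip

{\it Proof of Theorem 1(b).} The reduction to close packings is a standard
compactness argument (compare Refs.~\onlinecite{FT,BS}). At finite energy all centre
distances are at least $1-C(\eps+\eta)$, and bonded distances are at most
$1+C(\eps+\eta)$. For small $\eps$ and $\eta$ no molecule has thirteen bonds, since
a limit of such configurations would contradict Ref.~\onlinecite{SW}. Let $N_d$ be
the number of molecules with fewer than twelve bonds.

Divide space into cubes of a large side $L$. Call an occupied cube good if every
molecule within a distance $L'$ of it has twelve bonds, and call the molecules in
good cubes regular. If $L'$ is large and $\eps,\eta$ are small, depending on $L$,
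then the centres within $3L$ of a regular molecule are as close as we please to a
piece of a close packing, with bonds corresponding to contacts. For otherwise a
sequence of counterexamples with $L'\to\infty$ and $\eps,\eta\to0$ would have a
subsequence converging locally to a packing in which every ball touches twelve
others, and Hales's theorem would give a contradiction. Fix such an $L'$. Then
$N'\le C_LN_d$, where constants $C_L$ may also depend on $L$ and $L'$.

In each good cube choose one molecule, and take the tetrahedra and octahedra of the
packing that meet the open ball of radius $2L$ about it. Each of these cells is
infinitesimally rigid, and they are connected through triangular faces. Their union
is therefore infinitesimally rigid, and there are finitely many such unions up to
congruence. By the inverse function theorem, the displacements from a suitably
placed copy of the union are bounded by a constant times the changes of the bond
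lengths. With (\ref{len}), this gives
\[
\sum|\xi|^2\le C_L\Big(\eps^2+\sum s^2\Big)
\]
for the sums over its bonds.

The vectors $\xi$ add to zero around a triangle, so (\ref{xi}) gives
$\eps\mu_F\le\sum_{F}|m|$. Insert the Lemma into (\ref{EG}) and use
$|\Delta Q|^2=2|n_i\times n_j|^2$. The sum of $E_i$ over the cube is then at least
\begin{align*}
&\sum_i\Big[-6+\eps^2\Big(-\tfrac83+U_i+c\sum_j|n_i\times n_j|^2\Big)\Big]\\
&\qquad-C\eps^2L^2-C_L\Big(\eps^3+\eps\sum|s|\Big).
\end{align*}
Each bond enters the last sum for a bounded number of cubes. Its total contribution
is absorbed by the elastic term of (\ref{split}), because
\[
C_L\eps|s|\le\frac{s^2}{2\eta^2}+\tfrac12C_L^2\eps^2\eta^2 .
\]
A good cube holds at least $L^3$ molecules when $L$ is large. The remaining errors
therefore total at most $N\eps^2[C/L+C_L(\eps+\eta)]$. Any other molecule has
$E_i\ge-6-C\eps$, with an additional $\frac12$ if it has fewer than twelve bonds.
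Beyond $-6$ each, these molecules contribute at least
$\frac12N_d-C\eps N'\ge N'/(4C_L)$ for small $\eps$. Choosing first $L$ and then
$\eps_0$ gives (\ref{main}). $\square$
\medskip

{\it Proof of Theorem 1(a).} For fcc, give all molecules the orientation $R$. There
are six inequivalent bonds, the edges of a tetrahedron. The implicit function
theorem gives a strain $\eps Q+O(\eps^2)$ which makes their six gaps zero.

For hcp, give one sublattice the orientation $R$ and put the inverted molecule on
the other. This is a rotated copy, since the molecule has mirror planes, and it has
the same axis. Its cage is also inverted, so it has the same $U$. Three zero gap
conditions fix the triangular lattice, which by inversion serves for both kinds of
layer. Three more fix the position of the layer above, and three that of the layer
below. The implicit function theorem applies to each step.

In both cases $s=0$, $\xi=O(\eps)$, $\Delta Q=0$ and $\mu_F=O(\eps)$. Equations
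(\ref{tri}) and (\ref{work}) give $G_i=O(\eps)$, and (\ref{EG}) gives the stated
energy. $\square$
\medskip

We now calculate the tilt. In molecular axes, the general D$_{5h}$ function with
harmonics of rank at most five is
\begin{equation}
w=w_0+w_2P_2(\nu_z)+w_4P_4(\nu_z)+w_5\,{\rm Re}(\nu_x+{\rm i}\nu_y)^5.\label{w5}
\end{equation}
Rank five is the lowest that shows the fivefold symmetry. We may take $w_5\ge0$, by
turning the molecular axes through $36^\circ$ if necessary. The term $w_0$ adds a
constant, which we drop, and $w_2$ does not contribute because of (\ref{design}).
Put
\[
\alpha=\frac{7w_4}{12},\qquad\beta=\frac{25w_5}{16\sqrt3}.
\]
Write $R=R_z(\phi)R_y(\theta)R_z(\psi)$, with $z$ along the stacking direction and
$\phi$ measured from $r_0$. By symmetry we may take $0\le\theta\le90^\circ$.

\medskip
{\bf Theorem 2.} {\it Let $w$ be given by (\ref{w5}), with
$(\alpha,\beta)\ne(0,0)$. Then $U_h$ has no local minimum with
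$0<\theta<\arcsin\sqrt{4/7}\approx49.1^\circ$. Its global minimum is at
\[
\begin{array}{ll}
\theta=0&\text{if }\alpha>0,\ \beta<\frac58\alpha;\\[3pt]
\theta=90^\circ&\text{if }\alpha>0,\ \frac58\alpha<\beta\le\frac{15}8\alpha;\\[3pt]
\sin^2\theta=\dfrac{16\beta-20\alpha}{24\beta-35\alpha}
&\text{if }\beta>\frac{15}8\alpha .
\end{array}
\]
At $\beta=\frac58\alpha$ the first two are degenerate. For $\alpha\ge0$, hcp has
lower energy than fcc if $\beta>\frac58\alpha$, and otherwise they are degenerate
at order $\eps^2$. For $\alpha<0$, hcp is lower if
$\beta>\frac5{16}(\sqrt{13}-1)|\alpha|$. Below this value the ground state is fcc
with the axes along $\langle100\rangle$.}
\medskip

{\it Proof.} The hcp cage consists of the $\pm g_k$ and the vectors
$r_k/\sqrt3\pm\sqrt{2/3}\,z$. Its only harmonic of rank four is the axial one, and
\[
\sum_eP_4(n\cdot e)=\big(6\cdot\tfrac38-6\cdot\tfrac{13}{72}\big)P_4(\cos\theta)
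=\tfrac76P_4(\cos\theta).
\]
For rank five, let $k=R(1,{\rm i},0)^T$ and $k_\pm=k_x\pm{\rm i}k_y$. Then
\[
k_\pm=(\cos\theta\mp1)e^{\pm{\rm i}\phi-{\rm i}\psi},\quad
k_z^2=-k_+k_-=\sin^2\theta\,e^{-2{\rm i}\psi}.
\]
The in-layer vectors cancel in pairs. With $S=k_+^3+k_-^3$, the sums of
$(k\cdot r_l)$, $(k\cdot r_l)^3$ and $(k\cdot r_l)^5$ over $l$ are $0$, $\frac38S$
and $-\frac{15}{32}k_z^2S$. The binomial expansion then gives
\[
\sum_e(k\cdot e)^5=\frac{2}{9\sqrt3}\Big(\frac{15}2-\frac{15}{32}\Big)k_z^2S
=\frac{25}{16\sqrt3}\,k_z^2S .
\]
Therefore
\begin{align*}
U_h={}&-\alpha P_4(\cos\theta)\\
&-\tfrac12\beta\sin^2\theta\,\big[(1+\cos\theta)^3\cos(5\psi+3\phi)\\
&\hspace{5.5em}-(1-\cos\theta)^3\cos(5\psi-3\phi)\big].
\end{align*}
The angles $5\psi\pm3\phi$ vary independently. At a local minimum with $\theta>0$
and $\beta>0$, the two cosines must equal $+1$ and $-1$ respectively. With
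$y=\sin^2\theta$, the energy minimised over $\phi$ and $\psi$ is
\begin{equation}
U_h(y)=-\alpha+(5\alpha-4\beta)\,y+\big(3\beta-\tfrac{35}8\alpha\big)y^2 .
\end{equation}
An interior minimum requires $24\beta>35\alpha$, and it then lies at
\[
y_*=\frac{16\beta-20\alpha}{24\beta-35\alpha}
=\frac47+\frac{16\beta}{7(24\beta-35\alpha)}\ \ge\ \frac47 .
\]
This proves the first assertion. An interior minimum exists exactly when
$\beta>\frac{15}8\alpha$, and it is then global. Otherwise we compare
$U_h(0)=-\alpha$ with $U_h(1)=-\frac38\alpha-\beta$, which gives the first two cases.

The fcc cage is centrosymmetric, so rank five does not contribute. In cubic axes
$\sum_e(n\cdot e)^4=3-\sum_ln_l^4$, whence
$U_c=-\frac14\alpha\,(9-15\sum_ln_l^4)$. Its minimum is $-\alpha$ along
$\langle111\rangle$ for $\alpha>0$, and $\frac32\alpha$ along $\langle100\rangle$ for
$\alpha<0$. The first value equals $U_h(0)$. The second exceeds
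\[
U_h(y_*)=-\alpha-\frac{2(4\beta-5\alpha)^2}{24\beta-35\alpha}
\]
exactly when $16\beta^2+10\beta|\alpha|>\frac{75}4\alpha^2$, which is the stated
condition. $\square$
\medskip

The $\theta=0$ state, in which both stackings elongate along their threefold axis,
has the axis arrangement reported by Verheijen et al.\cite{VER} For $\alpha>0$ a
tilt is driven by the coupling of the fivefold molecule to the threefold hcp cage,
and has no counterpart in fcc. The transition to it is a jump from $0$ to
$90^\circ$, after which the axes lie along a row of nearest neighbours. On further
increase of $\beta$ the tilt decreases towards $54.7^\circ$. A small tilt never
appears. Of the three minima found by Ghosh et al.,\cite{GSR} those at $54^\circ$ and
$88^\circ$ lie in the allowed range and the one at $18^\circ$ does not.

Two further observations concern their cell, which has $a_m=10.99$~\AA,
$b_m=16.16$~\AA, $c_m=9.85$~\AA, $\beta_m=107.75^\circ$ and space group
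{\sl P2$_1$/m}. The first is independent of the potential. The cell holds two
molecules, whereas the general position of this group is fourfold. An ordered
molecule must therefore occupy an inversion centre or a mirror plane. C$_{70}$ has
no inversion centre, and the normals to its mirror planes are parallel or
perpendicular to the C$_5$-axis. Hence only $\theta=0$ or $90^\circ$ is possible.

The second is an estimate from the strain $\eps Q$ of the crystals in Theorem 1(a).
Divide the two-layer repeat distance by the square root of the area per molecule in
a layer. Relative to ideal hcp, this ratio is $1+\eps P_2(\cos\theta)+O(\eps^2)$.
The lattice of Verheijen et al., with $c/a=18.51/9.98$, gives $1.136$, which
corresponds to $\theta=0$ and $\eps\approx0.13$. The cell of Ghosh et al.\ gives
$0.907$. The first order values are about $1.11$ for $18^\circ$ and $0.93$ for
$90^\circ$. Their measured cell thus suggests axes lying in the layers.

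The limits of these results should be stated. The threshold $\eps_0$ comes from a
compactness argument, and we have not shown that real C$_{70}$ lies below it. We
have not computed $\alpha$ and $\beta$ from an atom-atom potential. Theorem 1 allows
harmonics of any rank, but Theorem 2 omits those above five. The order established
is local and at zero temperature. Finally, the dispersion tail and the Coulomb
energy between the bond charges of two molecules are not contained in (\ref{pot}).
If such terms change the energy of every configuration by at most $\delta'\eps^2$
per molecule, then (\ref{main}) holds with $\delta+\delta'$ in place of $\delta$,
and the conclusions persist as $\delta'\to0$. Such terms, or higher harmonics, are
needed to fix the spin angles $\psi$ when $\theta=0$, and we make no prediction for
the {\sl Pbnm} superstructure.

In conclusion, for slightly elongated molecules with short range attraction, the
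search over a small cluster in a given cell can be replaced by a minimisation over
the whole solid. The ground state is close packed with parallel C$_5$-axes, its
energy is given by (\ref{gs}), and its orientation minimises the one-molecule energy
(\ref{U}). With harmonics up to the first one that shows the fivefold symmetry, the
tilt in the hcp solid is either zero or at least $49.1^\circ$. An $18^\circ$ tilt
would require both interactions beyond this model and a structure other than the
ordered {\sl P2$_1$/m} one proposed for it.

\end{document}
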